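\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\mathrm{div}_\mu}
\newcommand{\pa}{p^{(\alpha)}}
\newcommand{\pbc}{p^{(\alpha)}_{b,c}}
\newcommand{\La}{L^{(\alpha)}}
\newcommand{\xa}{\xi^{(\alpha)}}

\title{\bf A Short Proof of Heat Kernel Estimates for Perturbed
Fractional Diffusion Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\La$, $\alpha\in(1,2)$, be the stable subordination of an elliptic
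operator on a complete Riemannian manifold, under Gaussian bounds for the heat
kernel and its gradient. Wang and Zhang constructed the heat kernel of
$\La+\langle b,\nabla\cdot\rangle+c$ for time-dependent $b,c$ of Kato type, and
proved sharp two-sided bounds and a gradient estimate. We give a short,
self-contained proof of their theorem. Each term of the perturbation series is
bounded directly, on any bounded time interval, by picking out its longest step
in the parabolic distance. One cancellation then gives uniqueness, the
Chapman--Kolmogorov equation and the generator. Uniqueness needs no a priori
estimate, and the generator is identified without smoothness of the reference
measure.
\end{abstract}

\section{Introduction}

Gaussian bounds for diffusion operators with a singular time-dependent drift
were obtained in \cite{Zhang} from the Duhamel series. Bogdan and Jakubowski
\cite{BJ} developed this method for $\Delta^{\alpha/2}+\langle
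b,\nabla\cdot\rangle$ on $\R^d$, with $\alpha\in(1,2)$ and $b$ in the Kato
class, and time-dependent drifts were treated in \cite{JS1,JS2}. Wang and Zhang
\cite{WZ} proved two-sided bounds and a gradient estimate for subordinated
diffusion operators on manifolds, perturbed by a drift and a potential. For
related results in domains, see \cite{CSXX,SXX}. For fractional operators the
established route is a 3P inequality, an induction over short times, and a
further argument to reach longer times. Our purpose is to prove the main theorem
of \cite{WZ} more simply.

We keep the setting of \cite{WZ}. Thus $M$ is a complete connected Riemannian
manifold of dimension $d$ with distance $\rho$, and $L$ is an elliptic operator
generating a sub-Markov semigroup. Its heat kernel $p$ with respect to a measure
$\mu$ is assumed to satisfy, for $t>0$ and $x,y\in M$,
\begin{equation}\label{G0}
\frac{\e^{-C\rho(x,y)^2/t}}{C(\mu(M)\wedge t)^{d/2}}\le p(t,x,y)\le
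\frac{C\e^{-\rho(x,y)^2/(Ct)}}{(\mu(M)\wedge t)^{d/2}},
\end{equation}
\begin{equation}\label{G1}
|\nabla_xp(t,x,y)|\le
\frac{C\e^{-\rho(x,y)^2/(Ct)}}{\sqrt t\,(\mu(M)\wedge t)^{d/2}}.
\end{equation}
Fix $\alpha\in(1,2)$, let $S_t$ be the subordinator with
$\E\e^{-\lambda S_t}=\e^{-t\lambda^{\alpha/2}}$, and put
\[
\pa(t,x,y)=\E\,p(S_t,x,y).
\]
As usual, $p$ is taken to be continuous and to satisfy the Chapman--Kolmogorov
equation at every point. We use only the resulting two properties of $\pa$. They
are implicit in \cite{WZ}, being the case $b=c=0$ of its main theorem; see also
Example 4.1.

Let $P^{(\alpha)}_t$ and $\La$ be the semigroup and the generator associated
with $\pa$. As in \cite{WZ}, the compactly supported $C^2$ functions lie in the
domain of $L$, and hence in that of $\La$ (see \cite{SSV}). We need this in the
form
\begin{equation}\label{dom}
\La\varphi\in C_b(M),\qquad
P^{(\alpha)}_t\varphi-\varphi=\int_0^tP^{(\alpha)}_r\La\varphi\,\dd r,
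\qquad\varphi\in C_0^2(M).
\end{equation}
The estimates are expressed through the function
\[
\xa(t,r)=t\,h(r\vee t^{1/\alpha}),\qquad
h(u)=\frac1{\mu(M)u^\alpha}+\frac1{u^{d+\alpha}},
\]
where $1/\infty=0$.

\begin{defn}
For $\gamma,\beta\ge0$, the class $\KK_\alpha^{\gamma,\beta}$ consists of the
measurable functions $f$ on $[0,\infty)\times M$, extended by zero to negative
times, such that for both signs
\[
\lim_{\varepsilon\downarrow0}\sup_{t\ge0,\,x\in M}\varepsilon^{\beta/\alpha}
\int_0^\varepsilon\!\!\int_M
\frac{\xa(u,\rho(x,z))|f(t\pm u,z)|}
{u^{\gamma/\alpha}(\varepsilon-u)^{\beta/\alpha}}\,\mu(\dd z)\,\dd u=0.
\]
\end{defn}

Clearly $\KK_\alpha^{\gamma,\beta}\subset\KK_\alpha^{\gamma,0}$. Given a
measurable time-dependent vector field $b$ and a measurable function $c$, write
\[
\B u=\langle b,\nabla u\rangle+cu,\qquad
\La_{b,c}(t)=\La+\langle b(t,\cdot),\nabla\cdot\rangle+c(t,\cdot).
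\]
The heat kernel of $\La_{b,c}$ is defined by the Duhamel equation
\begin{equation}\label{Duh}
\begin{split}
\pbc(t,x;s,y)={}&\pa(t-s,x,y)\\
&+\int_s^t\!\!\int_M\pa(t-r,x,z)\,
\B\big[\pbc(\cdot\,;s,y)\big](r,z)\,\mu(\dd z)\,\dd r
\end{split}
\end{equation}
for $0\le s<t$ and $x,y\in M$. A \emph{solution} is a measurable function,
differentiable in $x$, for which the integral converges absolutely and the
equality holds. We set
$P^{b,c}_{t,s}\varphi=\int_M\pbc(t,\cdot\,;s,y)\varphi(y)\mu(\dd y)$.

\begin{thm}\label{T1}
Assume \eqref{G0} and \eqref{G1}, and let $|b|,c\in\KK_\alpha^{1,0}$. Then
\eqref{Duh} has exactly one solution. It is continuous, and for every $T>0$
there is $C$ such that, for $0<t-s\le T$ and $x,y\in M$,
\begin{gather}
C^{-1}\xa(t-s,\rho(x,y))\le\pbc(t,x;s,y)\le C\xa(t-s,\rho(x,y)),\label{A1}\\
|\nabla_x\pbc(t,x;s,y)|\le C(t-s)^{-1/\alpha}\xa(t-s,\rho(x,y)).\label{A2}
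\end{gather}
In addition:
\begin{enumerate}
\item[$(1)$] For all $0\le s<r<t$ and $x,y\in M$,
\[
\pbc(t,x;s,y)=\int_M\pbc(t,x;r,z)\,\pbc(r,z;s,y)\,\mu(\dd z).
\]
\item[$(2)$] If $b$ and $c$ are continuous in time with values in
$L^1_{loc}(\mu)$, then for $\varphi\in C_0^2(M)$ and $s\ge0$,
\[
\lim_{t\downarrow s}\frac{P^{b,c}_{t,s}\varphi-\varphi}{t-s}
=\La_{b,c}(s)\varphi\quad\text{in }L^1_{loc}(\mu).
\]
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{WZ}. There $|b|,c\in\KK_\alpha^{1,1}$,
uniqueness is among solutions satisfying \eqref{A1} and \eqref{A2}, and (2) is a
weak limit proved when $\mu$ has a $C^1$ density.

The other two theorems of \cite{WZ} follow quickly from the same argument. For
$x,x'\in M$, let $\gamma:[0,1]\to M$ be a minimal geodesic joining them, let
$/\!/$ be parallel transport from $x'$ to $x$ along it, and put
\[
\eta(t;x,x';y)=\pa(t,x,y)+\pa(t,x',y)+\int_0^1\pa(t,\gamma_\theta,y)\,\dd\theta.
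\]

\begin{thm}\label{T2}
Assume \eqref{G0}, \eqref{G1} and
\begin{equation}\label{G2}
|\nabla_x^2p(t,x,y)|\le
\frac{C\e^{-\rho(x,y)^2/(Ct)}}{t\,(\mu(M)\wedge t)^{d/2}}.
\end{equation}
Let $|b|,c\in\KK_\alpha^{\beta,0}$ with $\beta\in(1,\alpha)$. For every $T>0$
there is $C$ such that, for $0<t-s\le T$ and $x,x',y\in M$,
\[
\big|\nabla_x\pbc(t,x;s,y)-/\!/\,\nabla_{x'}\pbc(t,x';s,y)\big|
\le\frac{C\rho(x,x')^{\beta-1}\eta(t-s;x,x';y)}{(t-s)^{\beta/\alpha}}.
\]
\end{thm}

The restriction to bounded $t-s$ is not printed in \cite[Theorem 1.2]{WZ}, but
it is necessary (Example 4.2). In the next result we use the sign convention of
\cite{WZ}:
\begin{equation}\label{div}
\int_Mf\,\dv b(r,\cdot)\,\dd\mu=\int_M\langle b(r,\cdot),\nabla f\rangle\,\dd\mu,
\qquad f\in C_0^1(M).
\end{equation}

\begin{thm}\label{T3}
In the situation of Theorem \ref{T1}, suppose that $\pa$ is symmetric and that
$\dv b$ exists and belongs to $\KK_\alpha^{1,0}$. Then \eqref{A2} also holds
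with $\nabla_y$ in place of $\nabla_x$.
\end{thm}

The proof has two main steps. The first is Proposition \ref{chain}: in a chain
of $n+1$ steps between two space-time points, some step covers at least the
fraction $1/(n+1)$ of their parabolic distance. That step supplies the required
bound, and the other $n$ steps are integrated out by the Kato condition. This
replaces the 3P inequality, the joint induction for the iterates and their
gradients, and the continuation in time. The second step is Lemma \ref{rep},
from which uniqueness, (1) and the generator follow by three choices of a source
term. In particular, (2) needs neither a second series estimate nor an
integration by parts.

The ingredients have precedents. Extracting a longest step is familiar for
convolutions of kernels with polynomial decay, for instance in the lace
expansion \cite{Hara}, and the remaining steps are treated as in Khasminskii's
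lemma \cite{CZ}. Neumann series of quasi-metric kernels are studied in
\cite{FNV}. On $\R^d$, the case $n=1$ of Proposition \ref{chain} is the
integrated 3P inequality of \cite{JS1}, where the Kato functional defining
$\KK_\alpha^{1,0}$ is also used. We arrange the series as in Levi's method
(cf.\ \cite{XZ}). The cancellation in Lemma \ref{rep} adapts a computation for
Schr\"odinger perturbations in \cite[Section 4]{BJS}. Deducing (1) from
uniqueness follows \cite{WZ}, versions of \eqref{gen} appear in
\cite{JS1,CSXX,SXX}, and the continuity argument is a standard device for
Feynman--Kac kernels \cite{CZ}. Our contribution is the shorter proof obtained
by combining these ideas. No result on perturbed kernels is quoted in it.

Section 2 contains the estimates on the unperturbed kernel and on chains. The
theorems are proved in Section 3, and Section 4 gives two examples concerning
their hypotheses.

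\section{Some preliminaries}

Points of $E=[0,\infty)\times M$ are written $X=(t,x)$, $Z=(r,z)$, $Y=(s,y)$,
and $\dd Z=\dd r\,\mu(\dd z)$. Throughout, $\tau=t-s$. Since $\alpha>1$,
\[
D(X,Y)=\rho(x,y)\vee|t-s|^{1/\alpha}
\]
is a metric on $E$. The function $h$ is decreasing, and
\begin{equation}\label{dbl}
h(u/N)\le N^{d+\alpha}h(u),\qquad N\ge1.
\end{equation}
By the triangle inequality it follows that
\begin{equation}\label{move}
h(D(X',Z))\le\Big(1+\frac{D(X,X')}{D(X',Z)}\Big)^{d+\alpha}h(D(X,Z)).
\end{equation}
All kernels on $E\times E$ vanish for $\tau\le0$. For $\tau>0$, let
\[
P(X,Y)=\pa(\tau,x,y),\qquad
G(X,Y)=\tau^{1-1/\alpha}h(D(X,Y))=\frac{\xa(\tau,\rho(x,y))}{\tau^{1/\alpha}}.
\]
Kernels are composed by $AA'(X,Y)=\int A(X,Z)A'(Z,Y)\,\dd Z$, and act on
measures by $A\nu(X)=\int A(X,Z)\,\nu(\dd Z)$. A function $f$ is identified with
the measure $f\,\dd Z$; inside a product of kernels it acts by multiplication.
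The operators $\nabla$ and $\B$ act on the first variable of a kernel. We write
$\asymp$ for two-sided bounds up to constants.

The first result is known \cite{BSS,WZ}, and we include a short proof.

\begin{prp}\label{free}
We have $P\asymp\tau^{1/\alpha}G$ and $|\nabla P|\le CG$. Under \eqref{G2}, also
$|\nabla^2P|\le C\tau^{-1/\alpha}G$. Moreover, $\mu$ is locally finite and
$\mu\ll\vol$.
\end{prp}

\begin{proof}
Fix $a>0$ and $m\ge0$. For $t>0$, $r\ge0$ and $\ell=r\vee t^{1/\alpha}$, we claim
that
\[
I_m:=\E\big[S_t^{-m/2}\e^{-ar^2/S_t}\big]\asymp t\,\ell^{-m-\alpha}.
\]
The law of $S_t$ is that of $t^{2/\alpha}S_1$, and
$\Gamma(k)\E S_1^{-k}=\int_0^\infty\lambda^{k-1}\e^{-\lambda^{\alpha/2}}
\dd\lambda<\infty$ for $k>0$. This gives the upper bound when
$\ell=t^{1/\alpha}$. When $\ell=r$, the inequality
$v^{-m/2}\e^{-a/v}\le C(1-\e^{-v})$ with $v=S_t/r^2$ gives
\[
I_m\le Cr^{-m}(1-\e^{-tr^{-\alpha}})\le Ct\,r^{-m-\alpha}.
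\]
For the lower bound, recall that
$v^{\alpha/2}\PP(S_1>v)\to1/\Gamma(1-\alpha/2)$ as $v\to\infty$
\cite[XIII.6]{Fe}. So $\PP(S_1>v)\asymp v^{-\alpha/2}$ for $v\ge1$, and for a
sufficiently large fixed $N$,
\[
\PP(\ell^2<S_t\le N\ell^2)\ge C^{-1}t\,\ell^{-\alpha}.
\]
On this event the integrand of $I_m$ is at least $\e^{-a}(N\ell^2)^{-m/2}$, which
proves the claim.

Since $(\mu(M)\wedge u)^{-d/2}\asymp u^{-d/2}+1/\mu(M)$, the claim and \eqref{G0}
give $\pa\asymp\xa$. The negative moments of $S_t$ allow us to differentiate
under the expectation. So, with $r=\rho(x,y)$ and $k=1$, or $k=2$ under
\eqref{G2},
\[
|\nabla_x^k\pa(t,x,y)|\le C\big(I_{d+k}+I_k/\mu(M)\big)
\le Ct^{-k/\alpha}\xa(t,r).
\]
Finally, $1\ge\int_{B(x,r)}\pa(r^\alpha,x,y)\mu(\dd y)\ge
C^{-1}r^{-d}\mu(B(x,r))$ for all $r>0$, which gives the last assertion.
\end{proof}

Next let $V=|b|+|c|\in\KK_\alpha^{1,0}$ and $g(u,r)=u^{-1/\alpha}\xa(u,r)$. For
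$\lambda\ge0$ define
\[
\kappa_\lambda(T)=\sup_{(t,x)\in E,\ \pm}\int_0^T\!\!\int_M
\e^{-\lambda u}g(u,\rho(x,z))V(t\pm u,z)\,\mu(\dd z)\,\dd u,
\qquad\kappa=\kappa_0.
\]
The Kato condition says that $\kappa(0+)=0$.

\begin{prp}\label{kato}
For every $T>0$, $\kappa(T)<\infty$ and
$\lim_{\lambda\to\infty}\kappa_\lambda(T)=0$.
\end{prp}

\begin{proof}
For $u\ge\varepsilon$ we have $g(u+\varepsilon,\cdot)\le2g(u,\cdot)$. Shifting
$t$ by $\pm\varepsilon$, we see that the range $2\varepsilon<u<3\varepsilon$
contributes at most $2\kappa(2\varepsilon)$ to $\kappa(3\varepsilon)$. Hence
$\kappa(3\varepsilon)\le3\kappa(2\varepsilon)$, and $\kappa$ is finite. For the
limit, use $\kappa_\lambda(T)\le\kappa(\delta)+\e^{-\lambda\delta}\kappa(T)$ with
$\delta$ small.
\end{proof}

The following estimate is the key to the proof.

\begin{prp}\label{chain}
For $n\ge0$, $\lambda\ge0$ and $\tau>0$,
\[
\big[G(VG)^n\big](X,Y)\le
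(n+1)^{d+\alpha+1}\e^{\lambda\tau}\kappa_\lambda(\tau)^n\,G(X,Y).
\]
\end{prp}

\begin{proof}
The left side is the integral of
\[
G(Z_0,Z_1)V(Z_1)G(Z_1,Z_2)\cdots V(Z_n)G(Z_n,Z_{n+1})
\]
over chains $X=Z_0,Z_1,\dots,Z_{n+1}=Y$ with decreasing times. Every chain has a
step $j\in\{0,\dots,n\}$ with $D(Z_j,Z_{j+1})\ge D(X,Y)/(n+1)$. This step lasts
at most $\tau$, so \eqref{dbl} gives
\[
G(Z_j,Z_{j+1})\le(n+1)^{d+\alpha}G(X,Y).
\]
Fix $j$ and insert this bound. The durations $\tau_i$ of the other steps have sum
at most $\tau$, so we may also insert the factor
$\e^{\lambda\tau}\prod_{i\ne j}\e^{-\lambda\tau_i}\ge1$. The chain now falls into
two pieces, one attached to $X$ and one to $Y$. Integrate each from its free end,
in the orders $Z_j,\dots,Z_1$ and $Z_{j+1},\dots,Z_n$. Each of the $n$
integrations contributes at most $\kappa_\lambda(\tau)$. Summing over $j$
completes the proof.
\end{proof}

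Taking $n=1$ and $\lambda=0$, we get
\begin{equation}\label{one}
GVG\le C\kappa(\tau)G,\qquad PVG\le C\kappa(\tau)P.
\end{equation}
The second inequality follows from the first because
$P(X,Z)\le C\tau^{1/\alpha}G(X,Z)$ for $s<r<t$.

It remains to justify differentiation under the integral sign. Call a signed
Radon measure $\nu$ on $E$ \emph{admissible} if $P|\nu|$ is finite everywhere.

\begin{prp}\label{diff}
Let $\nu$ be admissible and $u=P\nu$.
\begin{enumerate}
\item[$(1)$] Fix $t$. If $\sup_x\int_{\{t-\delta\le r<t\}}G(X,Z)|\nu|(\dd Z)\to0$
as $\delta\downarrow0$, then $u(t,\cdot)$ is differentiable, with gradient
$(\nabla P)\nu(t,\cdot)$.
\item[$(2)$] If $u$ is differentiable in $x$, then $\nabla u=(\nabla P)\nu$ for
$\dd X$-almost every $X$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) By \eqref{move}, $G(t,x';Z)\le C_\delta P(t,x;Z)$ for $r<t-\delta$ and
$\rho(x,x')\le1$. So $u_\delta(x)=\int_{\{r<t-\delta\}}P(X,Z)\nu(\dd Z)$ may be
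differentiated under the integral sign. As $\delta\downarrow0$,
$u_\delta\to u(t,\cdot)$ pointwise and $\nabla u_\delta\to(\nabla P)\nu(t,\cdot)$
uniformly. The assertion follows.

(2) Let $X$ range over a compact subset of $[0,T]\times M$, and fix a point
$O=(T+1,o)$. Then
\[
G(X,Z)\le C\,P(O,Z)\big(1+D(X,Z)^{-d-1}\big).
\]
Indeed, for $D(X,Z)\ge1$ this follows from \eqref{move}. For $D(X,Z)<1$ and
$r<t$, $P(O,Z)$ is bounded below and $G(X,Z)\le CD(X,Z)^{-d-1}$.

Locally, $D$-balls of radius $\varepsilon$ have $\dd t\otimes\vol$ measure
$O(\varepsilon^{d+\alpha})$. Since $\alpha>1$ and $P|\nu|(O)<\infty$, the
function $G|\nu|$ is locally $\dd t\otimes\vol$ integrable. By Fubini's theorem,
for almost every $t$ the function $u(t,\cdot)$ lies in $W^{1,1}_{loc}$ and has
weak gradient $(\nabla P)\nu(t,\cdot)$. The weak gradient of a Sobolev function
agrees with the classical one at $\vol$-almost every point where the latter
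exists \cite[Section 6.1]{EG}, and $\mu\ll\vol$.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

Define the scalar kernels
\[
J=\B P,\qquad R=\sum_{n\ge1}J^n,\qquad Q=P+PR.
\]
They involve no derivative other than that of $P$. Estimates below are for
$0<\tau\le T$, where $T$ is arbitrary and the constants may depend on $T$.

\begin{lem}\label{con}
The kernel $Q$ solves \eqref{Duh}. It satisfies $\nabla Q=\nabla P+(\nabla P)R$,
$\B Q=R$, $Q=P+QJ$, and
\begin{equation}\label{est}
|R|\le CVG,\qquad|Q-P|\le C\kappa(\tau)P,\qquad|\nabla Q|\le CG.
\end{equation}
\end{lem}

\begin{proof}
By Proposition \ref{free}, $|J|\le AVG$ for a constant $A$. By Proposition
\ref{kato}, there is $\lambda$ with $A\kappa_\lambda(T)\le1/2$. Proposition
\ref{chain} then gives
\[
\sum_{n\ge0}|J|^{n+1}\le
A\e^{\lambda T}\sum_{n\ge0}(n+1)^{d+\alpha+1}2^{-n}\,VG\le CVG.
\]
So $R$ converges absolutely and $R=J+JR=J+RJ$. The bound for $Q-P=PR$ follows
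from \eqref{one}, and $QJ=P(J+RJ)=Q-P$.

For fixed $Y$, the measure $R(Z,Y)\dd Z$ is admissible by \eqref{one}. It
satisfies the hypothesis of Proposition \ref{diff}(1), because $G(Z,Y)$ is
bounded for $(s+t)/2\le r\le t$ and $\kappa(0+)=0$. Hence
$\nabla Q=\nabla P+(\nabla P)R$, which is bounded by $CG$ in view of \eqref{one}.
It follows that $\B Q=J+JR=R$. Thus $Q=P+P(\B Q)$, which is \eqref{Duh}.
\end{proof}

\begin{lem}\label{rep}
Let $a\ge0$, and let $u$ be a measurable function on $(a,\infty)\times M$,
differentiable in $x$ and extended by zero to $E$. Let $\nu$ be carried by
$[a,\infty)\times M$. If $\nu$ and $\B u$ are admissible and
\[
u=P\nu+P(\B u),
\]
then $u=Q\nu$.
\end{lem}

\begin{proof}
Put $\sigma=\nu+\B u$. Then $u=P\sigma$, so $\B u=J\sigma$ almost everywhere by
Proposition \ref{diff}(2). Since $Q=P+QJ$,
\[
Q\nu+Q(\B u)=Q\sigma=P\sigma+Q(J\sigma)=u+Q(\B u).
\]
All integrals converge absolutely, because $|Q|+|Q|\,|J|\le CP$ by \eqref{est}
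and \eqref{one}. Now cancel $Q(\B u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Existence, \eqref{A2} and the upper bound in \eqref{A1} are contained in Lemma
\ref{con}, with $\pbc=Q$.

\smallskip
(a) \emph{Uniqueness.} If $\widetilde Q$ is any solution, apply Lemma \ref{rep}
with $a=s$, $u=\widetilde Q(\cdot,Y)$ and $\nu=\delta_Y$. It gives
$\widetilde Q(\cdot,Y)=Q(\cdot,Y)$.

\smallskip
(b) \emph{Assertion $(1)$.} Fix $Y$ and $r>s$. Let $u$ be the restriction of
$Q(\cdot,Y)$ to times greater than $r$, and let $\nu$ be the admissible measure
$Q(r,z;Y)\mu(\dd z)$ on $\{r\}\times M$. Split the time integral in \eqref{Duh}
at $r$. By the Chapman--Kolmogorov equation for $P$, the free term and the
integral over $(s,r)$ add up to $P\nu$. So $u=P\nu+P(\B u)$, and Lemma \ref{rep}
gives $u=Q\nu$. This is (1).

\smallskip
(c) \emph{The lower bound.} By \eqref{est}, there is $\delta>0$ such that
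$Q\ge P/2$ for $\tau\le\delta$. By (1), $Q\ge2^{-N}P$ for $\tau\le N\delta$.

\smallskip
(d) \emph{Continuity.} Fix $X_0=(t_0,x_0)$ and $Y_0=(s_0,y_0)$ with $t_0>s_0$.
For small $\delta>0$, put $t'=t_0-\delta$ and $s'=s_0+\delta$. For $(X,Y)$ near
$(X_0,Y_0)$, let
\[
F(X,Y)=\int_M\!\int_MP(X;t',z)\,Q(t',z;s',w)\,P(s',w;Y)\,\mu(\dd z)\mu(\dd w).
\]
By \eqref{move}, the integrand is dominated by a multiple of its value at
$(X_0,Y_0)$, so $F$ is continuous there. By (1), replacing the two factors $P$ by
$Q$ turns $F$ into $Q$. Hence \eqref{est} gives $|Q-F|\le C\kappa(2\delta)P$ near
$(X_0,Y_0)$, with $C$ independent of $\delta$. Letting $\delta\downarrow0$ shows
that $Q$ is continuous at $(X_0,Y_0)$.

\smallskip
(e) \emph{Assertion $(2)$.} Take $u(t,x)=\varphi(x)$ for $t>s$, and
\[
\nu(\dd Z)=\delta_s(\dd r)\,\varphi(z)\mu(\dd z)
-1_{\{r>s\}}\La_{b,c}(r)\varphi(z)\,\dd Z.
\]
Both $\nu$ and $\B u$ are admissible, since $\La\varphi$ is bounded,
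$|\B u|\le CV$ and $\kappa$ is finite. The equation $u=P\nu+P(\B u)$ is exactly
\eqref{dom}. So Lemma \ref{rep} gives
\begin{equation}\label{gen}
P^{b,c}_{t,s}\varphi-\varphi=\int_s^tP^{b,c}_{t,r}\La_{b,c}(r)\varphi\,\dd r.
\end{equation}
By \eqref{dom}, the sub-probability measures $\pa(\tau,x,y)\mu(\dd y)$ converge
vaguely, and hence weakly, to $\delta_x$ as $\tau\downarrow0$. With \eqref{est},
this shows that for $f\in C_b(M)$,
\[
P^{b,c}_{t,r}f\to f\quad\text{in }L^1_{loc}(\mu)\text{ as }t-r\downarrow0.
\]
The same then holds for $f\in L^1(\mu)$, by density. Indeed,
$Q(t,x;r,z)\le C\pa(t-r,z,x)$ by the symmetry of $\rho$, so the operators
$P^{b,c}_{t,r}$ with $t-r\le1$ are uniformly bounded on $L^1(\mu)$. Now
$\La_{b,c}(r)\varphi$ is the sum of $\La\varphi\in C_b(M)$ and
$\B\varphi(r,\cdot)$, which is continuous in $r$ with values in $L^1(\mu)$.
Dividing \eqref{gen} by $t-s$ and letting $t\downarrow s$ proves (2).
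\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $G_\beta=\tau^{1-\beta/\alpha}h(D)$. The proofs of Propositions \ref{kato}
and \ref{chain} use only that the exponent of $\tau$ in $G$ lies in $[0,1]$, so
they apply to $G_\beta$. Since $G\le CG_\beta$, we obtain
$G_\beta VG\le CG_\beta$.

Let $\pi=\delta_x+\delta_{x'}+\int_0^1\delta_{\gamma_\theta}\dd\theta$. By
Proposition \ref{free},
\begin{align*}
|\nabla P(t,x;Y)-/\!/\,\nabla P(t,x';Y)|
&\le C\min\Big\{\frac1{\tau^{1/\alpha}},\frac{\rho(x,x')}{\tau^{2/\alpha}}\Big\}
\int P(t,w;Y)\,\pi(\dd w)\\
&\le C\rho(x,x')^{\beta-1}\int G_\beta(t,w;Y)\,\pi(\dd w).
\end{align*}
As $\nabla Q=\nabla P+(\nabla P)R$ and $G_\beta|R|\le CG_\beta$, the last bound
holds for $Q$ in place of $P$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Enlarge $V$ to $|b|+|c|+|\dv b|$. By symmetry, $|\nabla_zP(X,Z)|\le CG(X,Z)$. Fix
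$X$ and $Y$, and for $s<r<t$ let $f=P(X;r,\cdot)P(r,\cdot\,;Y)$. This function is
differentiable and Lipschitz, and $|f|+|\nabla f|\le C_rP(X;r,\cdot)$. The last
function is integrable against $V(r,\cdot)\mu$ for almost every $r$. For such
$r$, \eqref{div} extends to $f$ by cut-off and mollification, since $M$ is
complete and $\mu\ll\vol$. Integrating in $r$ gives $PJ=\widetilde JP$, where
\[
\widetilde J(X,Z)=(c+\dv b)(Z)P(X,Z)-\langle b(Z),\nabla_zP(X,Z)\rangle,
\qquad|\widetilde J|\le CGV.
\]
By associativity $PJ^n=\widetilde J^{\,n}P$, all integrals being absolutely
convergent by Proposition \ref{chain}. As in Lemma \ref{con},
$\widetilde R=\sum_{n\ge1}\widetilde J^{\,n}$ satisfies $|\widetilde R|\le CGV$,
and $Q=P+\widetilde RP$. The proof of Proposition \ref{diff}(1), with time
reversed, gives $\nabla_yQ=\nabla_yP+\widetilde R\,\nabla_yP$. By \eqref{one},
this is bounded by $CG$.
\end{proof}

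\section{Some examples}

\paragraph{Example 4.1.}
Let $M=\R^d$, $L=\Delta$ and $\mu(\dd y)=w(y)\dd y$, with $1\le w\le2$. Then
$p(t,x,y)=(4\pi t)^{-d/2}\e^{-|x-y|^2/(4t)}/w(y)$ satisfies \eqref{G0} and
\eqref{G1}. For continuous $w$, all of Theorem \ref{T1} applies, even if $w$ is
nowhere differentiable. For $w=1+1_{\{y_1>0\}}$, the kernel
$p^{(\alpha)}_{0,0}=\pa$ has no continuous version. So continuity of the
unperturbed kernel does not follow from \eqref{G0} and \eqref{G1}, and has to be
part of the setting.

\paragraph{Example 4.2.}
In Example 4.1 take $w=1$, $b=0$ and $c=1$. Then
$c\in\KK_\alpha^{\beta,\beta}$ for every $\beta<\alpha$, and $Q=\e^\tau P$. For
$x=y$ and $|x'-y|=\tau^{1/\alpha}$, scaling shows that the left side in Theorem
\ref{T2} is a positive multiple of $\e^\tau\tau^{-(d+1)/\alpha}$, while
$\rho(x,x')^{\beta-1}\eta\asymp\tau^{(\beta-1-d)/\alpha}$. Hence the constant in
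Theorem \ref{T2} must depend on $T$, even if $(t-s)^{\beta/\alpha}$ is replaced
by $(1\wedge(t-s))^{\beta/\alpha}$.

\begin{thebibliography}{99}

\bibitem{BJ} K. Bogdan, T. Jakubowski, \emph{Estimates of heat kernel of
fractional Laplacian perturbed by gradient operators}, Comm. Math. Phys. 271
(2007), 179--198.

\bibitem{BJS} K. Bogdan, T. Jakubowski, S. Sydor, \emph{Estimates of perturbation
series for kernels}, arXiv:1201.4538.

\bibitem{BSS} K. Bogdan, A. St\'os, P. Sztonyk, \emph{Harnack inequality for
stable processes on $d$-sets}, Studia Math. 158 (2003), 163--198.

\bibitem{CSXX} P. Chen, R. Song, L. Xie, Y. Xie, \emph{Heat kernel estimates for
Dirichlet fractional Laplacian with gradient perturbation}, arXiv:1712.03265.

\bibitem{CZ} K. L. Chung, Z. Zhao, \emph{From Brownian Motion to Schr\"odinger's
Equation}, Springer, 1995.

\bibitem{EG} L. C. Evans, R. F. Gariepy, \emph{Measure Theory and Fine Properties
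of Functions}, CRC Press, 1992.

\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its
Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{FNV} M. Frazier, F. Nazarov, I. Verbitsky, \emph{Global estimates for
kernels of Neumann series and Green's functions}, arXiv:1403.3945.

\bibitem{Hara} T. Hara, \emph{Decay of correlations in nearest-neighbor
self-avoiding walk, percolation, lattice trees and animals}, Ann. Probab. 36
(2008), 530--593.

\bibitem{JS1} T. Jakubowski, K. Szczypkowski, \emph{Time-dependent gradient
perturbations of fractional Laplacian}, J. Evol. Equ. 10 (2010), 319--339.

\bibitem{JS2} T. Jakubowski, K. Szczypkowski, \emph{Estimates of gradient
perturbation series}, arXiv:1110.1672.

\bibitem{SSV} R. L. Schilling, R. Song, Z. Vondra\v cek, \emph{Bernstein
Functions}, de Gruyter, 2010.

\bibitem{SXX} R. Song, L. Xie, Y. Xie, \emph{Sharp heat kernel estimates for
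spectral fractional Laplacian perturbed by gradient}, arXiv:1712.07565.

\bibitem{WZ} F.-Y. Wang, X.-C. Zhang, \emph{Heat kernel for fractional diffusion
operators with perturbations}, Forum Math. 27 (2015), 973--994. Our references
are to the version arXiv:1204.4956.

\bibitem{XZ} L. Xie, X. Zhang, \emph{Heat kernel estimates for critical
fractional diffusion operator}, arXiv:1210.7063.

\bibitem{Zhang} Q. S. Zhang, \emph{Gaussian bounds for the fundamental solutions
of $\nabla(A\nabla u)+B\nabla u-u_t=0$}, Manuscripta Math. 93 (1997), 381--390.

\end{thebibliography}
\end{document}
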